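\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\frake}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title{Harmonic Maass forms and periods modulo integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

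\begin{abstract}
Bruinier showed that the coefficients of the weight $1/2$ harmonic Maass forms attached to an elliptic curve agree, up to rational numbers, with quotients of periods. He conjectured a bound for the denominators of these numbers. We prove the conjecture. For optimal curves and all but finitely many fundamental discriminants, we also determine the rational numbers modulo $\Z$, in terms of the coordinates of a Heegner point. For any newform of weight $2$, we show that the coefficients which detect the vanishing of central derivatives are algebraic integers as soon as they are algebraic.
\end{abstract}

\maketitle

\section{Introduction}

Bruinier and Ono \cite{BO} proved that the coefficients of weight $1/2$ harmonic Maass forms detect the vanishing of central derivatives of twisted $L$-functions: the derivative vanishes precisely when a certain coefficient is algebraic. In \cite{Br}, Bruinier wrote these coefficients as quotients of periods on modular curves. He also obtained a formula on the corresponding elliptic curves, but only up to an unspecified rational number. The purpose of this paper is to compute that number modulo $\Z$.

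Let $G$ be a newform of weight $2$ for $\Gamma_0(N)$ with Fricke eigenvalue $\eps$. We say that a vector valued harmonic Maass form $f$ of weight $1/2$ \emph{belongs to $G$} if $\xi(f)$ is a multiple of the weight $3/2$ newform with Shimura lift $G$ (see Section \ref{sect:maass}). We write $c^+(n,h)$ for the coefficients of its holomorphic part. Let $\Delta\equiv r^2\pmod{4N}$ be a fundamental discriminant of sign $\eps$, and put $k=\Q(\sqrt\Delta)$. The principal part of $f$ determines a twisted Heegner divisor $y_{\Delta,r}(f)$ on $X=X_0(N)$. We denote the Jacobian of $X$ by $J$.

Suppose that $G$ corresponds to an elliptic curve $E/\Q$, with minimal equation
\begin{equation}\label{eq:W}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\end{equation}
After replacing $x$ by $x+1$ if necessary, we assume that \emph{$a_1a_3$ is even}. Put $Y=2y+a_1x+a_3$ and $\omega=dx/Y$. Let $\phi:X\to E$ be a modular parameterization with $\phi(\infty)=O$ and Manin constant $c_E$. Let $E(k)^-$ be the group of points on which the non-trivial automorphism of $k$ acts by $-1$; for $\Delta=1$ this means $E(\Q)$. We call $P\in E(k)^-$ a \emph{Heegner point of $f$} if
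\begin{equation}\label{eq:heeg}
\phi^*\big((P)-(O)\big)=y_{\Delta,r}(f)\quad\text{in }J(k)\otimes\Q .
\end{equation}

For $P\in E(k)^-$ with $x(P)=x_0$ and $Y(P)=Y_0$, the differential of the third kind and the period quotient studied in \cite{Br} are
\[
\beta(P)=\frac{Y_0}{2(x-x_0)}\,\omega,\qquad
\lambda(P)=\frac{\Re\int_C\beta(P)}{\sqrt\Delta\int_C\omega}.
\]
Here $C\neq0$ is a class in $H_1(E(\C),\Z)$ on which complex conjugation acts by the sign of $\Delta$. By \cite[Theorem 4.1]{Br}, the number $c^+(|\Delta|,r)-\eps c_E\lambda(P)$ is rational if $P$ is a Heegner point of $f$.

For instance, let $E$ be the curve $y^2+y=x^3-x$ of conductor $37$, let $f$ be the form considered in \cite{Br}, and let $\Delta=28$. Then $x_0=-31/28$, and the rational number was found numerically to be $19/28$. Now
\[
\frac{Y_0}{2x_0\sqrt\Delta}=\frac1{31\cdot28},
\]
and $19$ is the inverse of $31$ modulo $28$. To state the general rule, we define $s(P)\in\Q/\Z=\bigoplus_p\Q_p/\Z_p$ by its components
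\begin{equation}\label{eq:s}
s(P)_p=\begin{cases}
Y_0/(2x_0\sqrt\Delta),&\text{if $x_0\notin\Z_p$,}\\
a_1/2,&\text{if $x_0\in\Z_p$.}
\end{cases}
\end{equation}
We put $\vartheta(P)=\lambda(P)+s(P)\in\R/\Z$. For $P=O$ we let $\beta$, $\lambda$, $s$ and $\vartheta$ be zero. In the setting of \cite[Theorem 1.2]{Br} our result has no exceptions.

\begin{theorem}\label{thm:A}
Let $N$ be prime and $\eps=1$, and take $\phi$ to be optimal with $c_E>0$. Let $f$ belong to $G$ and have integral principal part and vanishing constant term. For every fundamental discriminant $\Delta\geq1$ with $\Delta\equiv r^2\pmod{4N}$, the form $f$ has a unique Heegner point $P$, and
\[
c^+(\Delta,r)\equiv\vartheta(P)\pmod\Z .
\]
\end{theorem}

Adding a weakly holomorphic form to $f$ does not change $P$. So one cannot expect more than a congruence from a formula in terms of $P$. For arbitrary conductor we prove the following.

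\begin{theorem}\label{thm:B}
Let $f$ belong to $G$ and have integral principal part, and let $\Delta\neq1$.
\begin{itemize}
\item[(i)] Every Heegner point $P$ of $f$ satisfies $c^+(|\Delta|,r)\equiv\eps c_E\,\vartheta(P)\pmod{\frac14\Z}$.
\item[(ii)] Assume that $\phi$ is optimal, $\Delta\nmid8N$ and $\Delta\neq-3$. Then there is a unique $P\in E(k)^-$ for which \eqref{eq:heeg} holds in $J(k)$, and
\[
c^+(|\Delta|,r)\equiv\eps c_E\,\vartheta(P)\pmod\Z .
\]
\end{itemize}
\end{theorem}

Bruinier attached to $P$ a differential $\underline\alpha(P)$ on a minimal model of the quadratic twist $E_\Delta$; we recall it in Section \ref{sect:conj}. Part (i) implies his conjecture \cite[Conjecture 4.4]{Br}, which concerns $\Delta$ times the coefficient.

\begin{theorem}\label{thm:C}
Let $f$ and $\Delta$ be as in Theorem \ref{thm:B}. For every Heegner point $P$ of $f$ we have
\[
\Delta\,c^+(|\Delta|,r)-\frac{\eps c_E}{\Omega(E_\Delta)}\,\Re\int_{E_\Delta(\R)}\underline\alpha(P)\in\tfrac14\Z .
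\]
\end{theorem}

\begin{remark}
Relation \eqref{eq:heeg} is the property of the point $P_{\Delta,r}(f)$ on which the proof of \cite[Theorem 4.1]{Br} rests. The conjecture presupposes such a point, and Theorem \ref{thm:C} holds for every choice of it. The push-forward $\phi_*y_{\Delta,r}(f)$ of an integral Heegner divisor is a Heegner point of $\deg(\phi)f$, so that normalization is covered as well. For the finitely many $\Delta$ excluded in Theorem \ref{thm:B}(ii), we obtain the existence of $P$ and the congruence modulo $\Z$ only under further hypotheses; see Theorem \ref{thm:ec} and Proposition \ref{prop:exist}.
\end{remark}

Now let $G$ be any newform, with coefficient field $K$. The first main theorem of \cite{Br} expresses $c^+(|\Delta|,r)$ through a period of the normalized differential $\zeta_{\Delta,r}(f)$ on $X$. We show that this differential is integral, and we sharpen the criterion of \cite{BO}.

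\begin{theorem}\label{thm:D}
Let $f$ belong to $G$ and have principal part with coefficients in $\calO_K$. Let $\Delta\neq1$ be coprime to $N$. Then all Fourier coefficients of $\zeta_{\Delta,r}(f)$ lie in $\sqrt\Delta\,\calO_K$, and
\[
L'(G,\chi_\Delta,1)=0\iff c^+(|\Delta|,r)\in\calO_K\iff c^+(|\Delta|n^2,rn)\in\calO_K\text{ for all }n\geq1 .
\]
\end{theorem}

Bruinier and Str\"omberg \cite{BS} had observed this integrality numerically. Among the later works on the subject, \cite{AGOR} constructs forms $f$ as theta lifts of Weierstrass mock modular forms, and \cite{ABS} extends the period formula to higher weight. The algebraicity statements there concern fields of definition and not denominators.

Our starting point is the comparison of canonical and algebraic differentials from \cite{Br}. We carry it out over the integers in the formal neighborhood of the cusp $\infty$, much as in the proof that $c_E$ is an integer \cite{Ed}. The main obstacle is that \eqref{eq:heeg} only holds up to a torsion point of $J$, which may produce denominators. We control this point by reduction at the primes dividing $\Delta$, where $J$ is always semistable.

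Section \ref{sect:tors} contains the results on torsion points. In Section \ref{sect:maass} we apply them to Heegner divisors and prove Theorem \ref{thm:D}. Section \ref{sect:ec} treats elliptic curves and ends with two examples.

\section{Divisors of finite order on modular curves}\label{sect:tors}

Let $k\subset\C$ be a number field. By a \emph{$\Q$-divisor} we mean a divisor of degree $0$ on $X=X_0(N)$ which has rational coefficients and is defined over $k$. We call it \emph{integral} if its coefficients are in $\Z$.

For a divisor $B$ of degree $0$ with real coefficients, the canonical differential $\eta_B$ is the unique differential with simple poles, residue divisor $B$, and purely imaginary periods. It is $\R$-linear in $B$, it is compatible with pullbacks and correspondences, and $\eta_{\dv F}=dF/F$. If $\eta_B=\sum_nb(n)q^n\frac{dq}q$ near $\infty$, we call $b(n)$ its $n$-th Fourier coefficient.

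\subsection{Expansions at the cusp}

Let $\calX/\Z$ be the normalization of the $j$-line in $X$. It is smooth along the section $\infty$, and its completion there is given by $\Z[[q]]$ (see \cite{DR}, \cite{Ed}). Let $\fp\mid p$ be a prime of $k$, and let $\calO_\fp$ be the completion of $\calO_k$. Then $k(X)\subset\Frac\calO_\fp[[q]]$. The points of $X(\bar\Q_p)$ reducing to $\infty$ form the disc $|q|<1$. On the punctured disc, $j$ is finite and not integral, so it contains no cusp and no CM point.

If $F$ is a Laurent series with leading term $cq^m$, we put $F^*=F/(cq^m)$. The Weierstrass preparation theorem gives, for non-zero $F\in\Frac\calO_\fp[[q]]$,
\begin{equation}\label{eq:prep}
\text{$F$ has no zeros or poles on $0<|q|<1$}\quad\Longrightarrow\quad F^*\in1+q\,\calO_\fp[[q]].
\end{equation}

A $\Q$-divisor $B$ has \emph{finite order} if $nB=\dv F$ for some $n\geq1$ and $F\in k(X)^\times$. Then
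\[
\Phi_B=(F^*)^{1/n}\in1+qk[[q]]
\]
only depends on $B$. We have $\Phi_{B+B'}=\Phi_B\Phi_{B'}$ and $\eta_B=\operatorname{ord}_\infty(B)\frac{dq}q+d\log\Phi_B$.

\begin{definition}
A $\Q$-divisor $B$ of finite order is \emph{formally principal} if $\Phi_B\in\Frac\calO_\fp[[q]]$ for all primes $\fp$ of $k$.
\end{definition}

These divisors form a group which contains the principal divisors.

For the rest of this section let $k=\Q(\sqrt\Delta)$, where $\Delta\neq1$ is a fundamental discriminant which is a square modulo $4N$. Let $\iota$ be the non-trivial automorphism of $k$. It acts on power series through their coefficients.

\begin{lemma}\label{lem:norm}
Let $R=\calO_k\otimes\Z_p$, and let $U=1+uq^n+O(q^{n+1})\in R[[q]]$ with $n\geq1$. If $UU^\iota=1$, then $u\in\sqrt\Delta\,\Z_p$.
\end{lemma}

\begin{proof}
We have $u^\iota=-u$. This suffices unless $p=2$ and $\Delta=4m$ with $m\equiv2,3\pmod4$. In that case write $U=A+B\sqrt m$ with $A,B\in\Z_2[[q]]$, so that $A^2-mB^2=1$. We show that $2\mid B$.

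If $m\equiv2\pmod 4$, then $A\equiv1\pmod2$. Hence $4\mid mB^2$ and $2\mid B$. If $m\equiv3\pmod 4$, then $A\equiv1+B\pmod2$. Hence $(1+B)^2+B^2\equiv1\pmod4$, that is, $2\mid B(1+B)$. Since $1+B$ is a unit, $2\mid B$.
\end{proof}

\subsection{Reduction at ramified primes}

An even fundamental discriminant is not a square modulo $16$, and one divisible by an odd prime $p$ is not a square modulo $p^2$. Therefore
\begin{equation}\label{eq:ss}
p\mid\Delta\quad\Longrightarrow\quad p^2\nmid N .
\end{equation}
So for $p\mid\Delta$ the curve $\calX_{\Z_p}$ is semistable \cite[VI.6.9]{DR}, and $\Pic^0_{\calX/\Z_p}$ is the identity component of the N\'eron model of $J$ \cite[\S9.7]{BLR}. In particular, $J$ is semistable at $p$.

For an abelian variety $A/\Q$ we put $A(k)^-=\{T\in A(k);\ T^\iota=-T\}$. If $p\mid\Delta$, we write $A^1_p\subset A(k)$ for the kernel of reduction on the N\'eron model over $\calO_\fp$, where $\fp$ is the prime above $p$.

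\begin{lemma}\label{lem:red}
Let $A$ be semistable at all primes dividing $\Delta$, and let $p\mid\Delta$.
\begin{itemize}
\item[(i)] We have $2(1-\iota)A(k)\subset A^1_p$, and hence $4A(k)^-\subset A^1_p$. If $A$ has good reduction at $p$, then $(1-\iota)A(k)\subset A^1_p$.
\item[(ii)] The torsion subgroup of $A^1_p\cap A(k)^-$ is a $p$-group. It is trivial if $p$ is odd and $\Delta\neq-3$.
\item[(iii)] If $\Delta\neq-3$, the torsion subgroup of $A(k)^-$ is a $2$-group.
\end{itemize}
\end{lemma}

\begin{proof}
i) The automorphism $\iota$ is trivial on the residue field of $\fp$. It therefore acts on the special fiber of the N\'eron model over $\calO_\fp$, compatibly with reduction. By semistability, the identity component of this model arises by base change from $\Z_p$ \cite[\S7.4]{BLR}. So $\iota$ acts trivially on the identity component of the special fiber. This settles the case of good reduction.

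The same argument applies to the dual of $A$. The component group is canonically the cokernel of the monodromy pairing between the character groups of the toric parts of $A$ and its dual \cite[Th\'eor\`eme 11.5]{Gr}. Hence $\iota$ acts trivially on it too. Consequently, $(1-\iota)^2=2(1-\iota)$ vanishes on the special fiber.

ii) Torsion in the kernel of reduction is $p$-primary, and it is trivial if the ramification index is less than $p-1$ \cite[Appendix]{Ka}. This covers $p\geq5$. If $p=3$ and $\Delta\neq-3$, then $\Delta$ has a prime factor $p'\neq3$. For a torsion point $T\in A^1_3\cap A(k)^-$ we have $4T\in A^1_{p'}$ by (i), which forces $T=0$.

iii) This follows from (i) and (ii).
\end{proof}

For $p\leq3$ there can be torsion in $J^1_p\cap J(k)^-$. The next result shows that it does not produce denominators.

\begin{proposition}\label{prop:mu}
Let $p\mid\Delta$, and let $B$ be an integral divisor of finite order whose class $T$ lies in $J^1_p\cap J(k)^-$. Then $B$ is formally principal.
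\end{proposition}

\begin{proof}
The order $n$ of $T$ is a power of $p$. Write $nB=\dv F$. At a prime $\mathfrak l\nmid p$, we get from \eqref{eq:prep} that $F^*=F_0^nU$, where $F_0\in k_{\mathfrak l}(q)$ and $U\in1+q\calO_{\mathfrak l}[[q]]$. Since $n$ is a unit, $U$ is an $n$-th power. It remains to consider the prime $\fp\mid p$.

The group $\langle T\rangle$ is stable under $\iota$, so it defines a subgroup scheme of $J_{\Q_p}$. Let $H$ be its closure in $\Pic^0_{\calX/\Z_p}$. All multiples of $T$ specialize to the origin, so $H$ is finite, flat and connected. The closures of the groups $\langle p^iT\rangle$ give a filtration of $H$ with connected quotients of order $p$. Over $\Z_p$, a group scheme of order $p$ is \'etale or has \'etale Cartier dual \cite{TO}. Hence the Cartier dual $H^\vee$ is \'etale.

We now use Raynaud's isomorphism \cite[Proposition 6.2.1]{Ra}. It applies because $\calX_{\calO_\fp}$ is proper and flat, has geometrically reduced and connected fibers, and has the section $\infty$. For a finite flat commutative group scheme $M$ over $\calO_\fp$, it identifies homomorphisms $M\to\Pic_{\calX/\calO_\fp}$ with classes of $M^\vee$-torsors on $\calX_{\calO_\fp}$ that are trivial along $\infty$, functorially in $M$.

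The map $\Z/n\Z\to\Pic_{\calX/\calO_\fp}$ given by $T$ thus defines a $\mu_n$-torsor. Over the function field it is the Kummer torsor of $cF^{\pm1}$ for a constant $c$. Since the map factors through $H$, the torsor is induced from an $H^\vee$-torsor which is trivial along $\infty$. The latter is \'etale, so it becomes trivial over $\calO_\fp[[q]]$ by Hensel's lemma. Hence $cF^{\pm1}$ is an $n$-th power in $\Frac\calO_\fp[[q]]$, as required.
\end{proof}

\section{Twisted Heegner divisors and integrality}\label{sect:maass}

We use the notation of \cite[Section 3]{Br}. Let $\Delta\equiv r^2\pmod{4N}$ be a fundamental discriminant of sign $\eps$, with $\sqrt\Delta=i\sqrt{|\Delta|}$ if $\eps=-1$. In this section $\Delta\neq1$.

\subsection{The divisor of a harmonic Maass form}

Let $\rho$ be the Weil representation of $\operatorname{Mp}_2(\Z)$ attached to the lattice $(\Z,Nx^2)$. It acts on the space with basis $\frake_h$, $h\in\Z/2N\Z$. Put $\rho'=\rho$ if $\eps=1$ and $\rho'=\bar\rho$ otherwise. Let $H_{1/2,\rho'}$ be the space of harmonic Maass forms of weight $1/2$ for $\rho'$ whose image under the operator $\xi$ of \cite{BF} is a cusp form. We write the holomorphic part of $f\in H_{1/2,\rho'}$ as
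\[
\sum_{h\;(2N)}\ \sum_{n\gg-\infty}c^+(n,h)q^{n/4N}\frake_h .
\]
The terms with $n\leq0$ form the principal part. As in \cite{Br}, the $c^+(n,h)$ are taken to be real.

For $d<0$, let $\mathcal Q^+_{d,h}$ be the set of positive definite integral forms $Q=[Na,b,c]$ of discriminant $d$ with $b\equiv h\pmod{2N}$. Let $\alpha_Q\in X$ be the corresponding CM point and $e_Q$ the order of its stabilizer in $\Gamma_0(N)/\{\pm1\}$. Let $\chi_\Delta$ be the genus character of \cite{GKZ}; it vanishes on $Q$ unless $\gcd(a,b,c,\Delta)=1$. After collecting the terms for $Q$ and $-Q$, the divisor of \cite{BO} and \cite{Br} reads
\begin{equation}\label{eq:y}
y(f)=y_{\Delta,r}(f)=\sum_{h\;(2N)}\sum_{n<0}c^+(n,h)\sum_{Q\in\mathcal Q^+_{|\Delta|n,rh}/\Gamma_0(N)}\frac{\chi_\Delta(Q)}{e_Q}\,\alpha_Q .
\end{equation}

\begin{theorem}[Bruinier--Ono]\label{thm:BO}
\begin{itemize}
\item[(i)] The divisor $y(f)$ is defined over $k$, and $y(f)^\iota=-y(f)$. If $\eps=1$, it is invariant under the Fricke involution. Its canonical differential is
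\[
\eta_{y(f)}=-\eps\sqrt\Delta\sum_{n,d\geq1}n\left(\frac\Delta d\right)c^+(|\Delta|n^2,rn)\,q^{nd}\,\frac{dq}q .
\]
\item[(ii)] Let $f$ belong to a newform $G$ and have principal part over the coefficient field $K$ of $G$. Then the class of $y(f)$ in $J(k)\otimes K$ is $G$-isotypical. If $(\Delta,N)=1$, the following are equivalent: this class vanishes; $c^+(|\Delta|,r)$ is algebraic; $L'(G,\chi_\Delta,1)=0$.
\end{itemize}
\end{theorem}

See Lemma 5.1, Theorem 5.4 and Section 7 of \cite{BO}.

Let $\calH$ be the group of $\Q$-divisors $D$ which are supported on CM points, satisfy $D^\iota=-D$, and become integral after pullback to the upper half plane $\HH$.

\begin{lemma}\label{lem:int}
If $f$ has integral principal part, then $y(f)\in\calH$. If moreover $\Delta\neq-3,-4$, then $y(f)$ is integral. The class of an integral divisor $D\in\calH$ lies in $(1-\iota)J(k)$.
\end{lemma}

\begin{proof}
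The first claim follows from \eqref{eq:y} and Theorem \ref{thm:BO}. If $e_Q>1$, then $Q=m\cdot[Na,b,c]$, where $[Na,b,c]$ has discriminant $-3$ or $-4$. If such a $Q$ contributes to \eqref{eq:y}, then $\Delta$ is prime to $m$ and divides the discriminant of $Q$. Hence $\Delta\in\{-3,-4\}$.

For the last claim, let $D_+$ be the positive part of $D$. It is defined over $k$, and $D=(1-\iota)\big(D_+-\deg(D_+)(\infty)\big)$.
\end{proof}

We put $\nu=1$ if some prime factor of $\Delta$ does not divide $N$, and $\nu=2$ otherwise.

\begin{proposition}\label{prop:key}
Let $D\in\calH$. Let $D_0$ be an integral divisor with class in $J(k)^-$ such that $D-D_0$ has finite order.
\begin{itemize}
\item[(i)] The divisor $4(D-D_0)$ is formally principal.
\item[(ii)] If the class of $D_0$ lies in $J^1_p$ for a prime $p\mid\Delta$ with $p\nmid N$, then $D-D_0$ is formally principal.
\item[(iii)] If $D_0=0$, then $\nu D$ is formally principal.
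\end{itemize}
\end{proposition}

\begin{proof}
Choose a prime $\ell\equiv11\pmod{12}$ with $\ell\nmid N\Delta$, and pull back along the natural map $X_0(N\ell)\to X$. This does not change $q$-expansions. Since $\Gamma_0(N\ell)$ has no elliptic elements, $D$ becomes integral. As in Lemma \ref{lem:int}, its class then lies in the image of $1-\iota$. By Lemma \ref{lem:red}(i), each of the three divisors in question has its class in the kernel of reduction at some prime dividing $\Delta$.

The proof of Proposition \ref{prop:mu} uses no property of the level other than \eqref{eq:ss}, which holds for $N\ell$. So that proposition gives the claim.
\end{proof}

\subsection{Integral coefficients}

\begin{theorem}\label{thm:int}
Let $K\subset\R$ be a number field, and let $D\in\calH\otimes\calO_K$ have trivial class in $J(k)\otimes K$. Then
\[
\eta_D=-\eps\sqrt\Delta\sum_{n,d\geq1}n\left(\frac\Delta d\right)c_n\,q^{nd}\,\frac{dq}q\qquad\text{with all }c_n\in\nu^{-1}\calO_K .
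\]
In particular, if $f\in H_{1/2,\rho'}$ has principal part over $\calO_K$ and $y(f)$ vanishes in $J(k)\otimes K$, then $\nu\,c^+(|\Delta|n^2,rn)\in\calO_K$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Expanding $D$ in a $\Z$-basis of $\calO_K$, we may assume that $K=\Q$. By Proposition \ref{prop:key}(iii) and \eqref{eq:prep}, the series $\Phi=\Phi_{\nu D}$ lies in $1+q\calO_k[[q]]$. Since $D^\iota=-D$, we have $\Phi\Phi^\iota=1$.

Consider the basic factor of the twisted Borcherds products of \cite{BO},
\[
\psi(q)=\prod_{b\;(\Delta)}\big(1-e^{2\pi ib/\Delta}q\big)^{\left(\frac\Delta b\right)}
=\exp\Big(-\eps\sqrt\Delta\sum_{d\geq1}\left(\frac\Delta d\right)\frac{q^d}d\Big).
\]
The two expressions show that $\psi=1-\eps\sqrt\Delta\,q+\dots$ lies in $\calO_k[[q]]$ and that $\psi\psi^\iota=1$. Applying Lemma \ref{lem:norm} at all $p$ and using induction on $n$, we find $m_n\in\Z$ with $\Phi=\prod_n\psi(q^n)^{m_n}$. The logarithmic derivative gives the formula with $c_n=m_n/\nu$. The $c_n$ are determined by $\eta_D$, so the last assertion follows from Theorem \ref{thm:BO}(i).
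\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Here $\nu=1$. The equivalences follow from Theorems \ref{thm:BO}(ii) and \ref{thm:int}.

Let $b(n)$ be the coefficients of $\eta_{y(f)}$, and let $\lambda_n$ be those of $G$. By \cite[Theorem 2.6 and Corollary 2.7]{Br}, we have $\zeta_{\Delta,r}(f)=\eta_{y(f)}-b(1)G\frac{dq}q$. Its $n$-th coefficient $b(n)-\lambda_nb(1)$ is the first coefficient of
\[
(T_n-\lambda_n)\eta_{y(f)}=\eta_D,\qquad D=(T_n-\lambda_n)y(f).
\]
The correspondence $T_n$ is defined over $\Q$, preserves CM points, and acts on divisors on $\HH$ by a sum of translations by matrices. Hence it preserves $\calH$, and $D\in\calH\otimes\calO_K$. The class of $D$ vanishes because that of $y(f)$ is $G$-isotypical. By Theorem \ref{thm:int}, the first coefficient of $\eta_D$ lies in $\sqrt\Delta\,\calO_K$.
\end{proof}

\section{Elliptic curves over the rationals}\label{sect:ec}

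Let $E$ be an elliptic curve of conductor $N$, and let $\phi$ and $\vartheta$ be as in the introduction. Thus $\phi^*\omega=c_E\,G\frac{dq}q$. We call $\phi$ \emph{optimal} if $\phi^*:E\to J$ is injective. In that case, by a theorem of \v{C}esnavi\v{c}ius \cite{Ce}, a prime $p$ can divide $c_E$ only if $p^2\mid N$.

We regard functions on $E$ as functions on $X$ by means of $\phi$. For the parameter $t=-x/y$ of the formal group we have
\[
t^2x=1-a_1t+\dots\in\Z[[t]],\qquad t=c_Eq+\dots\in q\Z[[q]].
\]
The first expansion is in \cite[IV.1]{Si}. The second holds because $\phi$ extends to a map from the smooth locus of $\calX$ to the N\'eron model of $E$ (see \cite{Ed}).

\subsection{The rational part of a coefficient}

The following proposition is the main computation. We allow $\Delta=1$ in it.

\begin{proposition}\label{prop:local}
Let $\Delta$ be a fundamental discriminant which is a square modulo $4N$. Let $D$ be a $\Q$-divisor supported on CM points and cusps, with $D^\iota=-D$ if $\Delta\neq1$. Write the first Fourier coefficient of $\eta_D$ as $-\sqrt\Delta\,c$. Let $P\in E(k)^-$ be such that $B=D-\phi^*((P)-(O))$ has finite order.
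\begin{itemize}
\item[(i)] If $\Delta\neq1$ and $4B$ is formally principal, then $c\equiv c_E\vartheta(P)\pmod{\frac14\Z}$.
\item[(ii)] If $B$ is formally principal and $\gcd(c_E,\Delta)$ is odd, then $c\equiv c_E\vartheta(P)\pmod\Z$.
\end{itemize}
\end{proposition}

\begin{proof}
For a series $\Phi=1+uq+\dots$ we put $[\Phi]=u$. This is the first coefficient of $d\log\Phi$. If $P=O$, then $-\sqrt\Delta\,c=[\Phi_D]$, and the claims follow from \eqref{eq:prep} and Lemma \ref{lem:norm}. We now assume that $P\neq O$.

\emph{Step 1: a formula for $c$.}
Let $\eta_P$ be the canonical differential on $E$ for $\frac12((P)-(-P))$. It has the same residues as $\beta(P)$, so $\beta(P)-\eta_P=a\omega$ with $a\in\C$. Complex conjugation multiplies both differentials by the sign of $\Delta$. Hence $a\int_C\omega$ is real and equals $\Re\int_C\beta(P)$. Thus $a=\sqrt\Delta\,\lambda(P)$. Comparing residue divisors, we find
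\[
\eta_D=\phi^*\eta_P+\tfrac12d\log(x-x_0)+\eta_B .
\]
Since $\beta(P)$ vanishes at $O$, the first coefficient of $\phi^*\beta(P)$ is zero. Therefore
\begin{equation}\label{eq:exact}
c-c_E\lambda(P)=-[\Xi]/\sqrt\Delta,\qquad\text{where }\ \Xi=\Phi_B\cdot\big((x-x_0)^*\big)^{1/2}\in k[[q]].
\end{equation}
If $\Delta\neq1$, then $B+B^\iota=-\dv(x-x_0)$, so $\Xi\,\Xi^\iota=1$. Hence \eqref{eq:exact} is a rational number for every $\Delta$. We compute it modulo $\Z_p$ for each prime $p$. Put $R=\calO_k\otimes\Z_p$.

\emph{Step 2: removing the zeros in the disc.}
Put $h_\pm=1$ if $x_0\in\Z_p$, and $h_\pm=1-t/t(\pm P)$ otherwise. Define $V=1+V_1t+V_2t^2+\dots$ by
\[
t^2(x-x_0)=h_+h_-V .
\]
If $x_0\in\Z_p$, then $V\in\Z_p[[t]]$ and $V_1=-a_1$. If $x_0\notin\Z_p$, the series $t^2-x_0^{-1}t^2x\in\Z_p[[t]]$ is congruent to $t^2$ modulo $x_0^{-1}$. By Weierstrass preparation it equals $(t-t(P))(t-t(-P))$ times a unit of $\Z_p[[t]]$. By the uniqueness of this factorization over $\Z_p/(x_0^{-1})$, the unit is $1$ modulo $x_0^{-1}$. Using $y(P)+y(-P)=-a_1x_0-a_3$, we obtain
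\begin{equation}\label{eq:V}
V\in1+x_0^{-1}t\,\Z_p[[t]]\quad\text{and}\quad V_1=a_3/x_0\qquad(x_0\notin\Z_p).
\end{equation}

In both cases, $h_+/t$ is an equation for $\phi^*((P)-(O))$ on the disc $|q|<1$, at each prime above $p$. Put $U=\Phi_Bh_+/t^*$. The divisor $D$ does not meet the punctured disc. So by \eqref{eq:prep},
\begin{equation}\label{eq:U}
U^n\in1+qR[[q]]\quad\text{whenever $nB$ is formally principal.}
\end{equation}
With $\Theta=UV^{1/2}$ we have $\Xi=\Theta\cdot(h_-/h_+)^{1/2}$. If $\Delta\neq1$, then $h_+^\iota=h_-$, and so $\Theta\Theta^\iota=1$. If $x_0\notin\Z_p$, then
\[
[h_-/h_+]=c_E\big(t(P)^{-1}-t(-P)^{-1}\big)=-c_EY_0/x_0,
\]
and $V_1/2\in\Z_p$. Comparing \eqref{eq:exact} with \eqref{eq:s}, we see in both cases that the $p$-component of $c_E\vartheta(P)-c\in\Q/\Z$ is the class of
\[
\delta_p=[\Theta]/\sqrt\Delta+c_EV_1/2\in\Q_p .
\]

\emph{Step 3: proof of (i).}
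By \eqref{eq:U} we have $\Theta^4=U^4V^2\in R[[q]]$. Lemma \ref{lem:norm} gives $4[\Theta]\in\sqrt\Delta\,\Z_p$, so $4\delta_p\in\Z_p$.

\emph{Step 4: proof of (ii).}
Now $[\Theta]-c_EV_1/2=[U]$ lies in $R$. If $p$ is odd or $\Delta=1$, this gives $\delta_p\in\Z_p$ at once. It also does so if $p=2$ and $\Delta\neq 1$ is odd, because then $a+b\sqrt\Delta\in R$ with $a,b\in\Q_2$ implies $b-a\in\Z_2$.

Finally, let $p=2$ and $\Delta=4m$. Then $R=\Z_2[\sqrt m]$, and all traces from $R$ are even. As $c_E$ is odd, $R[[q]]=R[[t]]$. Write $U^{-1}=1+ut+\dots$. From $V=(UU^\iota)^{-1}$ we get $V_1=u+u^\iota$ and $V_2\equiv uu^\iota\pmod2$. So $V_1$ is even, $u=V_1/2+b\sqrt m$ with $b\in\Z_2$, and
\begin{equation}\label{eq:b}
V_2\equiv(V_1/2)^2-mb^2\pmod2 .
\end{equation}
Since $[\Theta]=-c_Eb\sqrt\Delta/2$, we have to show that $b$ is even. By \eqref{eq:ss}, the curve $E$ is semistable at $2$, so $a_1$ and $a_3$ are not both even. Let $v$ be the $2$-adic valuation. There are three cases.

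If $v(x_0)\geq0$, then $a_1=-V_1$ is even. Moreover, $a_1x_0+a_3$ is the trace of $-y(P)\in R$, so $a_3$ is even. Hence this case does not occur.

If $v(x_0)\leq-2$, then $V\equiv1\pmod4$ by \eqref{eq:V}. Hence $V^{1/2}$ and $\Theta$ lie in $R[[q]]$, and $b$ is even by Lemma \ref{lem:norm}.

If $v(x_0)=-1$, then \eqref{eq:V} and \eqref{eq:b} give $mb\equiv a_3\pmod2$. The number
\[
Y_0^2=4(x_0^3+a_2x_0^2+a_4x_0+a_6)+(a_1x_0+a_3)^2
\]
is $m$ times a rational square. If $a_1$ were even, it would have valuation $-1$. Then $m$, and hence $a_3$, would be even, which is impossible. So $a_1$ is odd, $v(Y_0^2)=-2$, and $m$ is odd. By our normalization of \eqref{eq:W}, $a_3$ is even. Hence $b$ is even.
\end{proof}

In the next theorem, $f$ need not belong to $G$, and $\eps$ is the sign of $\Delta$.

\begin{theorem}\label{thm:ec}
Let $\Delta\neq1$, let $f\in H_{1/2,\rho'}$ have integral principal part, and let $P$ be a Heegner point of $f$. Then
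\[
c^+(|\Delta|,r)\equiv\eps c_E\,\vartheta(P)\pmod{\tfrac14\Z}.
\]
The congruence holds modulo $\Z$ if $\phi$ is optimal and one of the following is true:
\begin{itemize}
\item[(a)] $y(f)$ is integral and \eqref{eq:heeg} holds in $J(k)$;
\item[(b)] $P\in E^1_p$ for a prime $p\mid\Delta$ with $p\nmid N$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:local} to $D=y(f)$. By Theorem \ref{thm:BO} we have $c=\eps c^+(|\Delta|,r)$. The divisor $4B$ is formally principal by Proposition \ref{prop:key}(i). In case (a), $B$ is principal. In case (b), it is formally principal by Proposition \ref{prop:key}(ii). For optimal $\phi$, the number $\gcd(c_E,\Delta)$ is odd by \eqref{eq:ss} and \cite{Ce}.
\end{proof}

\subsection{Existence of Heegner points}

In this subsection $\phi$ is optimal. We identify $E$ with $\phi^*E\subset J$ and put $A=J/E$. The $G$-isotypical part of $J(k)\otimes\Q$ is $E(k)\otimes\Q$.

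\begin{lemma}\label{lem:eis}
Let $\Delta$ be any fundamental discriminant. Suppose that the image of $z\in J(k)^-$ in $A$ has finite order $n$, and that $E[p]$ is an irreducible Galois module over $\Q$ for all $p\mid n$. Then $z\in E(k)^-+J(k)_{\mathrm{tors}}$.
\end{lemma}

\begin{proof}
The integers $m$ with $mz\in E(k)^-+J(k)_{\mathrm{tors}}$ form an ideal $I$ which contains $n$. Let $\ell\nmid nN\Delta$ be a prime. By the Eichler--Shimura relation, $T_\ell-\left(\frac\Delta\ell\right)(\ell+1)$ annihilates the image of $z$ in $A$. Moreover, $(T_\ell-\lambda_\ell)z$ is torsion. So $I$ contains $\lambda_\ell-\left(\frac\Delta\ell\right)(\ell+1)$. If a prime $p\mid n$ divided all these numbers, $E[p]$ would be reducible by the theorems of Chebotarev and Brauer--Nesbitt. Hence $I=\Z$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $f$ belong to $G$ and have integral principal part, and let $\Delta\neq1,-3,-4$. Let $z\in J(k)^-$ be the class of $y(f)$.
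\begin{itemize}
\item[(i)] If $\Delta\nmid8N$, then $z\in E(k)^-$.
\item[(ii)] If $\Delta\neq\pm8$, then $2z\in E(k)^-$.
\item[(iii)] If $E(\Q)$ has no point of order $2$, then $f$ has a Heegner point.
\end{itemize}
\end{proposition}

\begin{proof}
The image $\bar z$ of $z$ in $A$ is torsion by Theorem \ref{thm:BO}(ii), and it lies in $(1-\iota)A(k)$ by Lemma \ref{lem:int}. As a quotient of $J$, the variety $A$ is semistable at the primes dividing $\Delta$ and has good reduction outside $N$.

In case (i) there is an odd prime $p\mid\Delta$ with $p\nmid N$. Lemma \ref{lem:red} gives first $\bar z\in A^1_p$ and then $\bar z=0$. In case (ii) there is an odd prime $p\mid\Delta$, and the same argument applies to $2\bar z$. In any case the order of $\bar z$ is a power of $2$ by Lemma \ref{lem:red}(iii), so (iii) follows from Lemma \ref{lem:eis}.
\end{proof}

Theorem \ref{thm:B} follows from Theorem \ref{thm:ec} and Proposition \ref{prop:exist}(i).

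\subsection{Bruinier's conjecture}\label{sect:conj}

Over $k$ we identify $E$ with its twist $E_\Delta$ by means of the coordinates $\tilde x=\Delta x$ and $\tilde Y=\Delta\sqrt\Delta\,Y$. Then $E_\Delta(\Q)=E(k)^-$, and the period used in \cite{Br} is $\Omega(E_\Delta)=\int_{E_\Delta(\R)}\omega/\sqrt\Delta$.

Let $\mathcal W/\Z$ be a minimal Weierstrass model of $E_\Delta$. According to \cite[Lemma 4.3]{Br}, $\underline\alpha(P)$ denotes any rational section of $\Omega^1_{\mathcal W/\Z}$ with two properties. Its residue divisor on the generic fiber is $\frac12((P)-(-P))$, and $4\underline\alpha(P)$ is regular except for simple poles along the closures of $\pm P$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We have $\underline\alpha(P)=\beta(P)+\tau\,\omega/\sqrt\Delta$ with $\tau\in\Q$, and therefore
\[
\frac1{\Omega(E_\Delta)}\,\Re\int_{E_\Delta(\R)}\underline\alpha(P)=\Delta\lambda(P)+\tau .
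\]
By Theorem \ref{thm:ec}, it suffices to show that $4\tau\equiv4\Delta s(P)\pmod{\Z_p}$ for all $p$.

The equation of $E$ is $Y^2=4x^3+b_2x^2+2b_4x+b_6$. In $\tilde x,\tilde Y$ it has the coefficients $\Delta b_2,\Delta^2b_4,\Delta^3b_6$ in place of $b_2,b_4,b_6$. These come from an integral Weierstrass equation: one keeps $a_1,a_3$ if $\Delta$ is odd, and replaces them by $0$ otherwise. So by \cite[VII.1.3]{Si} the coordinates $x',Y'$ of $\mathcal W$ satisfy
\[
\tilde x=\kappa^2x'+\mu,\qquad\tilde Y=\kappa^3Y',\qquad\text{with }\kappa,\mu\in\Z .
\]
The N\'eron differential of $\mathcal W$ is $\omega'=\kappa\,\omega/\sqrt\Delta$. If $P=O$, we get $4\tau\in\kappa\Z$ and are done. Otherwise, with the subscript $0$ for values at $P$,
\[
4\underline\alpha(P)=\Big(\frac{2Y_0'}{x'-x_0'}+\frac{4\tau}\kappa\Big)\omega' .
\]
This has no pole along the fiber at $p$. So the function in parentheses is integral for the Gauss valuation $v$ of $\Q(x')$ at $p$. If $x_0'\in\Z_p$, its first term is integral. If not, then $v(Y_0')\geq\frac32v(x_0')$, so that
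\[
\frac{2Y'_0}{x'-x'_0}+\frac{2Y'_0}{x'_0}=\frac{2Y_0'\,x'}{x_0'(x'-x_0')}
\]
is integral. Modulo $\Z_p$ we therefore have
\[
4\tau\equiv\begin{cases}2\kappa Y_0'/x_0'=2\tilde Y_0/(\tilde x_0-\mu),&x_0'\notin\Z_p,\\0,&x_0'\in\Z_p,\end{cases}
\]
while \eqref{eq:s} gives
\[
4\Delta s(P)\equiv\begin{cases}2\sqrt\Delta\,Y_0/x_0=2\tilde Y_0/\tilde x_0,&x_0\notin\Z_p,\\0,&x_0\in\Z_p.\end{cases}
\]

If $\tilde x_0\notin\Z_p$, the first line applies in both formulas. The difference $2\mu\tilde Y_0/(\tilde x_0(\tilde x_0-\mu))$ is integral, because $v(\tilde Y_0)\geq\frac32v(\tilde x_0)$.

If $\tilde x_0\in\Z_p$, both quantities vanish modulo $\Z_p$. Indeed, for $x_0\notin\Z_p$ we have
\[
(\sqrt\Delta\,Y_0/x_0)^2=4\tilde x_0+\Delta(b_2+2b_4x_0^{-1}+b_6x_0^{-2})\in\Z_p .
\]
In the same way, $(\kappa Y_0'/x_0')^2\in4(\tilde x_0-\mu)+\Z_p=\Z_p$ for $x_0'\notin\Z_p$.
\end{proof}

\subsection{Prime conductor}

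Let $N$ be prime, let $w$ be the Fricke involution, and put $J_+=(1+w)J$. We need the following results of Mazur \cite[III.1.2, III.1.5, II.14.1, II.17.10]{Ma}.
\begin{itemize}
\item[(M1)] The torsion subgroup of $J(\Q)$ is generated by the class of $(0)-(\infty)$, which has order $n=(N-1)/\gcd(N-1,12)$.
\item[(M2)] The group $J_+(\Q)$ is torsion free.
\item[(M3)] Maximal ideals of the Hecke algebra with reducible Galois representation are Eisenstein, and the Eisenstein quotient of $J$ factors through $J/J_+$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $c_E=1$ by \cite{Ce}. Since $w$ acts trivially on $E\subset J$, all $E[p]$ are irreducible by (M3). In particular, $E(k)^-$ is torsion free, which gives the uniqueness of $P$.

\emph{Step 1.} Let $D$ be the residue divisor of the theta lift of $f$ constructed in \cite{BO}, so that the first coefficient of $\eta_D$ is $-\sqrt\Delta\,c^+(\Delta,r)$. We claim that $D$ differs by a formally principal divisor from an integral divisor $D'$ whose class is $w$-invariant. For $\Delta>1$ we can take $D'=D=y(f)$.

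For $\Delta=1$, let $Z$ be the right hand side of \eqref{eq:y}. It is defined over $\Q$, and $D-Z$ is supported at the cusps (see \cite[Section 5]{BO} and the comment after \cite[Theorem 3.1]{Br}). The lift is $w$-invariant because $c^+(n,h)=c^+(n,-h)$. Hence
\[
D=Z-\tfrac12\deg(Z)\big((0)+(\infty)\big).
\]
In $J(\Q)\otimes\Q$ this equals $y_{1,r}(f)=Z-\deg(Z)(\infty)$, which is $G$-isotypical by \cite[Theorem 7.5]{BO}.

Let $S_e$ be the sum of the elliptic points of order $e$. It has degree $2$ if $N\equiv1\pmod{2e}$ and is zero otherwise. Put $B_3=\frac13\dv(j)$ and $B_2=\frac12\dv(j-1728)$. In terms of the Dedekind function we have $j^{1/3}=E_4/\eta^8$ and $(j-1728)^{1/2}=E_6/\eta^{12}$. So $B_3$ and $B_2$ are formally principal. Modulo integral divisors,
\[
B_e\equiv\tfrac1e\big(S_e-N(0)-(\infty)\big).
\]
The quotient $(\eta(z)/\eta(Nz))^{24/e}$ is a function on $X$ if $N\equiv1\pmod e$. In that case $wB_e-B_e$ is principal.

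Write $Z=\frac a3S_3+\frac b2S_2+Z'$ with $a,b\in\Z$ and $Z'$ having integer coefficients, where $a=0$ if $S_3=0$. If $N\equiv3\pmod4$, then $b$ is arbitrary, and we take $b=\deg Z'$. If $N\equiv1\pmod4$, then $\deg Z'$ is even. Indeed, $Z'$ is rational and $w$-invariant, and the fixed points of $w$ form one Galois orbit of even size $h(-4N)$. In both cases $D'=D-aB_3-bB_2$ is integral, and the claim follows.

\emph{Step 2.} By Lemma \ref{lem:eis}, the class of $D'$ is $P+T$ with $P\in E(k)^-$ and a torsion point $T\in J(k)^-$. Then $P$ is a Heegner point of $f$, and $wT=T$. Hence $2T\in J_+(k)^-$.

The group $J_+(k)^-$ is torsion free. For $\Delta=1$ this is (M2). For $\Delta>1$ its torsion is $2$-primary by Lemma \ref{lem:red}(iii), and a point of order $2$ in it would be rational, contrary to (M2). So $2T=0$, and $T\in J(\Q)$.

By (M1), $T$ is zero or is represented by $B_0=\frac n2((0)-(\infty))$. We have
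\[
\Phi_{B_0}=\prod_{m\geq1}\Big(\frac{1-q^m}{1-q^{Nm}}\Big)^{12n/(N-1)},
\]
and the exponent is an integer. Hence $B_0$ is formally principal. So in either case $D-\phi^*((P)-(O))$ is formally principal, and Proposition \ref{prop:local}(ii) completes the proof.
\end{proof}

\subsection{Examples}

Let $E$ be the curve $y^2+y=x^3-x$ of conductor $37$, and let $f$ have principal part $q^{-3/148}(\frake_{21}+\frake_{-21})$. In Table \ref{table} the points and the last column are taken from the numerical data in \cite[Table 2]{Br}, after dividing the differences listed there by $\Delta$. The column $s(P)$ is computed from \eqref{eq:s}. The two agree modulo $\Z$.

\begin{table}[h]
\caption{The rational parts of some coefficients of $f$}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|c|c|c|}
\hline
$\Delta$&$(\tilde x_0,\tilde Y_0)$&$s(P)$&$c^+(\Delta,r)-\lambda(P)$\\
\hline
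$1$&$(0,-1)$&$0$&$0$\\
$12$&$(1,-34)$&$7/12$&$-5/12$\\
$21$&$(-335/36,-16183/108)$&$113/126$&$-13/126$\\
$28$&$(-31,-2)$&$19/28$&$19/28$\\
$33$&$(4,-137)$&$20/33$&$20/33$\\
$37$&$(1009/16,-26935/32)$&$137/148$&$-159/148$\\
$40$&$(41,278)$&$19/40$&$19/40$\\
$41$&$(-344/9,8647/27)$&$77/123$&$77/123$\\
$73$&$(19,-107)$&$26/73$&$26/73$\\
\hline
\end{tabular}
\end{table}

Our second example shows that denominators do occur when $\Delta\mid N$. Let $N=14$, $\Delta=-7$ and $r=7$. By \cite[Proposition 3.11]{BF} there is an $f\in H_{1/2,\bar\rho}$ with principal part $q^{-1/56}(\frake_1-\frake_{-1})$; we do not require it to belong to a newform. Then
\[
y(f)=\alpha_{[14,7,1]}-\alpha_{[14,-7,1]}.
\]
These are two distinct fixed points of the Atkin--Lehner involution $w_7$ on the elliptic curve
\[
X_0(14):\ y^2+xy+y=x^3+4x-6 .
\]
So the class of $y(f)$ has order $2$. Being anti-invariant under $\iota$, it is the rational point $P=(1,-1)$.

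After the substitution that makes $a_3$ even, $P$ is still integral and $a_1=1$. Since $Y_0=0$, we have $\vartheta(P)=\frac12$. Theorem \ref{thm:ec}(a) now gives
\[
c^+(7,7)\in\tfrac12+\Z .
\]
Thus the factor $\nu=2$ in Theorem \ref{thm:int} is needed. Since $O$ is also a Heegner point of $f$, the first congruence of Theorem \ref{thm:ec} does not always hold modulo $\Z$.

\end{document}
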